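\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\hD}{\hat D}
\newcommand{\br}[2]{\left\langle #1\,;\,#2\right\rangle}

\begin{document}

\title{Thermal heat kernel expansion to all orders with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat kernel of a gauge theory at finite temperature is expanded around the thermal circle. The coefficients are given in closed form to all orders. They are exact in the Polyakov loop and in the time dependence of the fields. We prove that the remainder of order $N$ is bounded by $(CN\tau\Lambda^2)^{N/2}$ times an explicit prefactor, where $\Lambda$ measures only the fields and their spatial covariant derivatives. The constant $C$ is independent of the temperature, the gauge group, the Polyakov loop and the time dependence. The growth with $N$ is optimal. For spatially analytic fields with a thermal gap, the expansion determines the one-loop effective Lagrangian up to an exponentially small error.
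\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The heat kernel expansion \cite{Schwinger,Vassilevich} turns a one-loop determinant into an effective Lagrangian. At temperature $T=1/\beta$ its coefficients depend on the field strength and also on the Polyakov loop
\begin{equation}
L(x)=U(x_0+\beta,x_0)\,,\qquad
U(t,t'):={\cal P}\exp\left[-\int_{t'}^t ds\,A_0(s,\vec x)\right].
\end{equation}
Leupold \cite{Leupold} calculated the first three gauge covariant Seeley-DeWitt coefficients as polynomials in $a_0=-T\log L$. His result requires $L$ to be close to unity.

That restriction is absent in the work of Meg\'\i as, Ruiz Arriola and Salcedo \cite{MRS1,MRS2}, who kept $L$ exactly and reached operators of dimension six. Moral-G\'amez and Salcedo \cite{MGS} gave a covariant algorithm for any order and resummed the scalar potential. Their explicit results contain up to three derivatives for the diagonal and four for the trace. Related high-temperature calculations are found in \cite{DO,CM,matching}. The heat kernel series of \cite{Leupold,MRS1,MRS2,MGS} contain finitely many covariant time derivatives at each order, and we call them local. As stressed in \cite{GRS,MGS}, no scaling of the fields generates this counting.

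Two existing approaches keep the full time dependence. Garc\'\i a-Recio and Salcedo \cite{GRS} proposed to expand in spatial covariant derivatives only, and evaluated an effective action in $2+1$ dimensions to second order. Alternatively one keeps all derivatives and stops at second order in the field amplitudes \cite{BHK,HK}.

To our knowledge, no remainder estimate has been given for any of these expansions in general backgrounds. Rigorous results exist for neighboring problems. These include Borel summability and factorial remainder bounds for the small-$\tau$ series \cite{Harge,LLT}, and semiclassical and adiabatic limits \cite{BP,BC,LT}. They concern a fixed geometry or a fixed family of operators. In particular, the small-$\tau$ series does not see the temperature, whose effects are of order $e^{-\beta^2/4\tau}$. An effective Lagrangian at high temperature requires control of all $\tau$, including $\tau\gg\beta^2$.

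Here we prove such an estimate, eq.~(\ref{eq:main}) below. It holds at every order, for every $\tau$ and $T$, for any unitary Polyakov loop, and with no bound on time derivatives. Its dependence on the order is optimal. For the expansion itself we adopt the spatial counting of \cite{GRS}. We treat $D_0$ as part of an operator-valued potential, as in \cite{MRS2}, and use the radial gauge and Gaussian contractions familiar from the worldline method \cite{FHSS}. This gives a formula for all coefficients, which we evaluate through fourth order. Space-time is flat and Euclidean, of dimension $D=d+1\ge2$.

Section \ref{sec:local} shows by an example why the time derivatives have to be resummed. Section \ref{sec:circle} sets up the expansion. In Section \ref{sec:coeff} we calculate the coefficients and compare them with known cases. The error bound and its consequences are the subject of Section \ref{sec:bound}, and Section \ref{sec:sum} is a summary. Three appendices contain the fourth-order algebra and the proof of the bound.

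\section{Local expansions and time-dependent fields}
\label{sec:local}

We study
\begin{equation}
\Delta=-D_\mu D_\mu+X\,,\qquad D_\mu=\partial_\mu+A_\mu\,,\qquad
H(x,x';\tau)=(x|e^{-\tau\Delta}|x')\,.
\end{equation}
The fields are smooth, $\beta$-periodic $r\times r$ matrices, with $A_\mu$ antihermitian and $X$ hermitian. The wave functions are periodic or antiperiodic, with Matsubara frequencies $\omega_n=2\pi Tn$ or $\omega_n=2\pi T(n+\frac12)$. A mass $M$ only multiplies $H$ by $e^{-\tau M^2}$ and will be restored later. Latin vector indices are spatial, $\|\cdot\|$ is the operator norm of a matrix, and
\begin{equation}
\hD_\mu:=[D_\mu,\,\cdot\,]\,,\qquad F_{\mu\nu}:=[D_\mu,D_\nu]\,,\qquad
P:=-iD_0\,,\qquad E_i:=[D_i,P]=-iF_{i0}\,.
\end{equation}

Take antiperiodic wave functions in $D=4$, with $A_\mu=0$ and $X=\xi\cos\nu x_0$. Periodicity requires $\nu=2\pi Tl$ with integer $l$. The part of $H(x,x;\tau)$ linear in $\xi$ is $-(4\pi\tau)^{-3/2}\varphi(\nu,\tau)X(x)$, where (cf.~\cite{HK})
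\begin{equation}
\varphi(\nu,\tau)=T\sum_n\int_0^\tau ds\,e^{-s(\omega_n+\nu)^2-(\tau-s)\omega_n^2}\,.
\end{equation}
A truncated local expansion replaces $\varphi$ by a Taylor polynomial in $\nu$. The function $\varphi$ tends to zero for large $\nu$, while a nonzero polynomial does not. Hence every truncation leaves an error of {\em first} order in $\xi$ for large $l$.

After the proper-time integration even $l=1$ is out of reach. The $\nu$-dependent part of the massless propagator at coinciding points is $-\Pi(\nu)X(x)$, with
\begin{equation}
\label{eq:Pi}
\Pi(\nu)=\int_0^\infty d\tau\,\frac{\varphi(\nu,\tau)-\varphi(0,\tau)}{(4\pi\tau)^{3/2}}
=\frac{T}{4\pi}\sum_n\left(\frac1{|\omega_n|+|\omega_n+\nu|}-\frac1{2|\omega_n|}\right).
\end{equation}
The sum and the integral converge uniformly for small complex $\nu$, where $|\omega_n+\nu|$ is to be read as $|\omega_n|+\nu\,{\rm sgn}\,\omega_n$. Integrating the local series term by term therefore gives
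\begin{equation}
\label{eq:Piloc}
\frac1{4\pi^2}\sum_{k=1}^\infty\left(1-2^{-2k-1}\right)\zeta(2k+1)\,l^{2k}\,.
\end{equation}
This diverges for every integer $l\ne0$. At $l=1$ the exact sum (\ref{eq:Pi}) equals $(1-2\log2)/(8\pi^2)<0$, so all partial sums of (\ref{eq:Piloc}) have the wrong sign. An expansion which is to be accurate for all weak fields must retain the full time dependence.

\section{Expansion around the thermal circle}
\label{sec:circle}

Fix $x=(x_0,\vec x)$ and write a general point as $(t,\vec x+y)$. Parallel transport along the spatial rays issuing from $\vec x$ defines a smooth, periodic, unitary gauge transformation. It equals unity on the circle $y=0$, so $H(x,x;\tau)$ is unchanged. In the new gauge $y_iA_i=0$, which implies
\begin{equation}
\label{eq:radial}
y_jF_{ji}=(1+y\cdot\partial)A_i\,,\qquad y_jF_{j0}=y\cdot\partial A_0\,,\qquad
\frac{d^k}{d\lambda^k}Y(t,\vec x+\lambda y)=\big((y\cdot\hD)^kY\big)(t,\vec x+\lambda y)\,.
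\end{equation}
Here $Y$ is any covariant field, and $y$ is held constant inside $(y\cdot\hD)^k$.

We treat two countings together, labeled by $\sigma$. For $\sigma=1$ the fields $X$, $E_i$, $F_{ij}$ all have order two, as in the Seeley-DeWitt expansion. For $\sigma=0$ only spatial covariant derivatives are counted, so these fields have orders zero, one and two. In both cases $\hD_i$ has order one and $D_0$ has order zero. The unperturbed operator is
\begin{equation}
\Delta_0=-\nabla_\mu\nabla_\mu+\bar X=K-\partial_i\partial_i\,,\qquad
K:=P^2+\bar X\,,\qquad \bar X:=(1-\sigma)X(t,\vec x)\,.
\end{equation}
From now on $P$ is taken at $y=0$, $\nabla_0=iP$ and $\nabla_i=\partial_i=\partial/\partial y_i$. Thus $K$ is an ordinary differential operator on the circle.

For a perturbation $w=(b_\mu,v)$ we put
\begin{equation}
\label{eq:Dw}
\Delta[w]:=-(\nabla_\mu+b_\mu)(\nabla_\mu+b_\mu)+\bar X+v\,.
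\end{equation}
The counting is implemented by the family $w^\lambda$ with
\begin{subequations}
\label{eq:family}
\begin{eqnarray}
b_i^\lambda&=&\lambda^2\int_0^1ds\,s\,y_jF_{ji}(t,\vec x+s\lambda y)
\;\sim\;\sum_{k\ge0}\frac{\lambda^{k+2}}{k!\,(k+2)}\,y_j(y\cdot\hD)^kF_{ji}\,,\\
b_0^\lambda&=&\lambda^{1+\sigma}\int_0^1ds\,y_jF_{j0}(t,\vec x+s\lambda y)
\;\sim\;\sum_{k\ge0}\frac{\lambda^{k+1+\sigma}}{(k+1)!}\,y_j(y\cdot\hD)^kF_{j0}\,,\\
v^\lambda&=&\lambda^{2\sigma}X(t,\vec x+\lambda y)-\bar X
\;\sim\;\sum_{k\ge1-\sigma}\frac{\lambda^{k+2\sigma}}{k!}\,(y\cdot\hD)^kX\,.
\end{eqnarray}
\end{subequations}
The fields in the Taylor series are evaluated at $(t,\vec x)$. By (\ref{eq:radial}), $\Delta[w^\lambda]$ interpolates between $\Delta_0$ at $\lambda=0$ and $\Delta$ at $\lambda=1$. It is periodic in $t$ for every $\lambda$.

Let $w^{(j)}=(b_\mu^{(j)},v^{(j)})$ be the coefficient of $\lambda^j$ in (\ref{eq:family}). Then $\Delta[w^\lambda]\sim\Delta_0+\sum_{j\ge1}\lambda^jW_j$, with vertices
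\begin{equation}
\label{eq:W}
W_j(y,\partial)=v^{(j)}-\{\nabla_\mu,b_\mu^{(j)}\}-\sum_{l=1}^{j-1}b_\mu^{(l)}b_\mu^{(j-l)}\,.
\end{equation}

\section{Resummed Seeley-DeWitt coefficients}
\label{sec:coeff}

We define $H_n(x;\tau)$ as the coefficient of $\lambda^n$ in the Dyson series for the diagonal of $e^{-\tau\Delta[w^\lambda]}$. The spatial propagators can be moved to the right with $e^{u\partial^2}y=(y+2u\partial)e^{u\partial^2}$. This yields, for all $n$,
\begin{eqnarray}
H_n&=&\sum_{k=0}^n\frac{(-1)^k}{(4\pi\tau)^{d/2}}\sum_{j_1+\dots+j_k=n}\;
\int\limits_{0<u_1<\dots<u_k<\tau}\!\!\!\!d^ku\;
\Big(x_0\Big|e^{-s_0K}\,W_{j_1}(y+2u_1\partial,\partial)\,e^{-s_1K}\cdots
\nonumber\\
&&\hspace{3.5cm}\cdots W_{j_k}(y+2u_k\partial,\partial)\,e^{-s_kK}\Big|x_0\Big)\,
e^{-y^2/4\tau}\,\Big|_{y=0}\,.
\label{eq:Hn}
\end{eqnarray}
Here $j_a\ge1$, $s_a=u_{a+1}-u_a$, $u_0=0$, $u_{k+1}=\tau$, and $(t|\cdot|t')$ is a kernel on the circle.

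A factor $y$ on the far left gives zero, and $y+2\tau\partial$ annihilates the Gaussian on the right. Therefore Wick's theorem applies. If the left factor belongs to vertex $a$ and the right one to vertex $b\ge a$, the contractions are $\delta_{ij}$ times
\begin{equation}
\label{eq:wick}
y_iy_j\to G_{ab}:=\frac{2u_a(\tau-u_b)}\tau\,,\qquad
\partial_iy_j\to1-\frac{u_b}\tau\,,\qquad
y_i\partial_j\to-\frac{u_a}\tau\,,\qquad
\partial_i\partial_j\to-\frac1{2\tau}\,.
\end{equation}
Each $H_n$ is thus a finite sum of brackets
\begin{equation}
\label{eq:bracket}
\br{f}{O_1,\dots,O_k}:=\frac1{(4\pi\tau)^{d/2}}
\int\limits_{0<u_1<\dots<u_k<\tau}\!\!\!\!d^ku\;f(u)\,
\big(x_0\big|e^{-s_0K}O_1e^{-s_1K}\cdots O_ke^{-s_kK}\big|x_0\big)\,,
\end{equation}
where $f$ is a polynomial. The $O_a$ are built from $P$, the fields and their spatial covariant derivatives. Every bracket is covariant under all periodic gauge transformations, including the topologically large ones.

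Between eigenstates of $K$ with eigenvalues $\epsilon_0,\dots,\epsilon_k$ the integrals are elementary:
\begin{equation}
\int d^ku\prod_{a=0}^ks_a^{n_a}e^{-s_a\epsilon_a}
=\prod_{a=0}^k\left(-\frac\partial{\partial\epsilon_a}\right)^{n_a}
\sum_{b=0}^k\frac{e^{-\tau\epsilon_b}}{\prod_{c\ne b}(\epsilon_c-\epsilon_b)}\,,
\end{equation}
with limits taken at coinciding eigenvalues. For $\sigma=1$ the eigenstates are explicit in any background. If $L(x)e_\alpha=e^{i\theta_\alpha}e_\alpha$ with orthonormal $e_\alpha$, then $P$ has the eigenfunctions and eigenvalues
\begin{equation}
\label{eq:eigen}
\sqrt T\,e^{ip_{n\alpha}(t-x_0)}\,U(t,x_0)\,e_\alpha\,,\qquad p_{n\alpha}=\omega_n-T\theta_\alpha\,.
\end{equation}
A shift of $\theta_\alpha$ by $2\pi$ only relabels $n$, so no branch of $\log L$ has to be chosen.

For $\sigma=1$ one finds $H_1=0$ and (see Appendix \ref{app:four})
\begin{subequations}
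\label{eq:sigma1}
\begin{eqnarray}
H_0&=&(4\pi\tau)^{-D/2}\sum_{l=-\infty}^\infty(\pm L)^l\,e^{-l^2\beta^2/4\tau}\,,\\
H_2&=&-\br{1}{X}\,,\\
H_3&=&-\tfrac12\br{G_{11}}{\{P,\hD_iE_i\}}\,,\\
H_4&=&\br{1}{X,X}+\br{G_{12}}{\{P,E_i\},\{P,E_i\}}
-\tfrac12\br{G_{11}}{\hD_i\hD_iX+2E_iE_i-\tfrac12F_{ij}F_{ij}}\,.
\end{eqnarray}
\end{subequations}
The lower sign refers to antiperiodic wave functions.

For $\sigma=0$ all odd orders vanish. Let $K_{i_1\dots i_k}$ be the totally symmetrized derivative $\hD_{(i_1}\cdots\hD_{i_k)}K$, so that $K_i=\{P,E_i\}+\hD_iX$, and let $J_j:=\hD_iF_{ij}$. Then
\begin{subequations}
\label{eq:sigma0}
\begin{eqnarray}
H_0&=&(4\pi\tau)^{-d/2}\,(x_0|e^{-\tau K}|x_0)\,,\\
H_2&=&-\tfrac12\br{G_{11}}{K_{ii}}+\br{G_{12}}{K_i,K_i}\,,\\
H_4&=&-\tfrac18\br{G_{11}^2}{K_{iijj}}
+\tfrac12\br{G_{12}G_{22}}{K_i,K_{ijj}}+\tfrac12\br{G_{11}G_{12}}{K_{ijj},K_i}
\nonumber\\&&{}
+\tfrac14\br{G_{11}G_{22}}{K_{ii},K_{jj}}+\tfrac12\br{G_{12}^2}{K_{ij},K_{ij}}
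\nonumber\\&&{}
-\tfrac12\br{G_{11}G_{23}}{K_{ii},K_j,K_j}-\tfrac12\br{G_{22}G_{13}}{K_j,K_{ii},K_j}
-\tfrac12\br{G_{33}G_{12}}{K_j,K_j,K_{ii}}
\nonumber\\&&{}
-\br{G_{12}G_{13}}{K_{ij},K_i,K_j}-\br{G_{12}G_{23}}{K_i,K_{ij},K_j}
-\br{G_{13}G_{23}}{K_i,K_j,K_{ij}}
\nonumber\\&&{}
+\br{G_{12}G_{34}}{K_i,K_i,K_j,K_j}+\br{G_{13}G_{24}}{K_i,K_j,K_i,K_j}
+\br{G_{14}G_{23}}{K_i,K_j,K_j,K_i}
\nonumber\\&&{}
+\tfrac14\br{G_{11}}{F_{ij}F_{ij}}+\tfrac13\br{G_{12}}{K_i,J_i}-\tfrac13\br{G_{12}}{J_i,K_i}
+\br{G_{13}}{K_i,F_{ij},K_j}\,.
\label{eq:H4}
\end{eqnarray}
\end{subequations}
These coefficients are exact in $L$, in $X$ and in $\hD_0$. Algebraically they are the vacuum derivative expansion in $d$ dimensions, studied by Salcedo \cite{Salcedo}, with the operator $K$ in place of the matrix potential.

As a first check we recover the result of \cite{Leupold}. In (\ref{eq:sigma1}) we move every $P$ to the right with $PY=YP-i\hD_0Y$ and use $(x_0|f(P)|x_0)=T\sum_nf(\omega_n-ia_0)$. Then we expand in $\hD_0$ and $a_0$ up to total dimension four. Define
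\begin{equation}
(I_0,I_{2t},I_{4t}):=\sqrt{4\pi\tau}\,T\sum_ne^{-\tau\omega_n^2}
\left(1,\;2\tau\omega_n^2,\;\tfrac43\tau^2\omega_n^4\right).
\end{equation}
Omitting the factor $(4\pi\tau)^{-D/2}$ we obtain
\begin{subequations}
\begin{eqnarray}
H_0&\to&I_0+\tau a_0^2(I_0-I_{2t})+\tfrac12\tau^2a_0^4(I_0-2I_{2t}+I_{4t})\,,\\
H_2&\to&-\tau XI_0-\tau^2\big((\hD_0X)a_0+Xa_0^2\big)(I_0-I_{2t})
-\tfrac16\tau^2(\hD_0^2X)(3I_0-2I_{2t})\,,\\
H_3&\to&\tau^2\big(\tfrac13(\hD_iF_{i0})a_0+\tfrac16\hD_i\hD_0F_{i0}\big)(I_0-I_{2t})\,,\\
H_4&\to&\tau^2\big(\tfrac12X^2-\tfrac16\hD_i\hD_iX+\tfrac1{12}F_{ij}F_{ij}\big)I_0
+\tfrac16\tau^2F_{i0}F_{i0}(2I_0-I_{2t})\,.
\end{eqnarray}
\end{subequations}
The sum agrees term by term with $g_0+\tau g_1+\tau^2g_2$ of \cite{Leupold}.

A second check is two-dimensional QED with $A_0=-i({\cal E}x_1+2\pi Ta)$, $A_1=0$ and $X={\rm diag}(-{\cal E},{\cal E})$. After Poisson summation the exact result \cite{Actor} reads
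\begin{equation}
\label{eq:qed}
{\rm tr}\,H=\frac{2\cosh{\cal E}\tau}{\sqrt{4\pi\tau}}\;T\sum_n
\sqrt{\frac{2{\cal E}\tau}{\sinh2{\cal E}\tau}}\,
\exp\left(-p_n^2\,\frac{\tanh{\cal E}\tau}{\cal E}\right),\qquad
p_n=\omega_n-{\cal E}x_1-2\pi Ta\,.
\end{equation}
In (\ref{eq:sigma0}) all operators commute, with $K_1=-2{\cal E}P$ and $K_{11}=2{\cal E}^2$. Writing $q_n=\tau p_n^2$, the $u$ integrals give
\begin{equation}
{\rm tr}\,(H_0+H_2+H_4)=\frac{2\cosh{\cal E}\tau}{\sqrt{4\pi\tau}}\;T\sum_ne^{-q_n}
\left[1+({\cal E}\tau)^2\,\frac{q_n-1}3
+({\cal E}\tau)^4\left(\frac1{10}-\frac{11q_n}{45}+\frac{q_n^2}{18}\right)\right].
\end{equation}
This is the expansion of the summand of (\ref{eq:qed}) at fixed $p_n$. Each order is invariant under $a\to a+1$.

\section{Uniform bound on the remainder}
\label{sec:bound}

We describe the fields by two scales $Q\ge\Lambda>0$, and set $Q_0:=Q$ and $Q_1:=\Lambda$. Let $N\ge2$. We assume that at all points, for all spatial unit vectors $e$ and for $0\le k\le N$,
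\begin{equation}
\label{eq:hyp}
\|(e\cdot\hD)^kF_{ij}\|\le k!\,\Lambda^{k+2}\,,\qquad
\|(e\cdot\hD)^kE_i\|\le k!\,Q_\sigma\Lambda^{k+1}\,,\qquad
\|(e\cdot\hD)^kX\|\le k!\,Q_\sigma^2\Lambda^k\,.
\end{equation}
These conditions are gauge invariant and contain no time derivative of $F_{ij}$, $E_i$ or $X$. For $\sigma=0$ and $Q\sim T$ they allow $X\sim T^2$ and a Polyakov loop which changes by order one over a distance $1/\Lambda$.

Further, let $m^2$ be a real number, not necessarily positive, with
\begin{equation}
\label{eq:gap}
\Delta\ge m^2\,,\qquad K\ge m^2\,,\qquad |m^2|\le Q^2\,.
\end{equation}
The last condition can always be met by increasing $Q$. By (\ref{eq:eigen}), the first two hold for
\begin{equation}
\label{eq:omegaL}
m^2=\omega_L^2-\sup\|X\|\,,\qquad
\omega_L:=\inf_{\vec x,n,\alpha}|\omega_n-T\theta_\alpha(\vec x)|\,.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\em For every $\delta>0$ there is a constant $C$, depending only on $d$ and $\delta$, with the following property. Under the assumptions (\ref{eq:hyp}) and (\ref{eq:gap}), for either counting and either boundary condition, and for all $\tau>0$ and $T>0$,}
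\begin{equation}
\label{eq:main}
\Big\|H(x,x;\tau)-\sum_{n=0}^{N-1}H_n(x;\tau)\Big\|
\le\frac{1+\sqrt\tau\,T}{\tau^{D/2}}\;e^{-\tau(m^2-\delta Q^2)}\,
\left(CN\tau\Lambda^2\right)^{N/2}\,.
\end{equation}

\medskip
This is our main result. It is proved in Appendices \ref{app:kernel} and \ref{app:proof}. For the example of Section \ref{sec:local} we may take $\sigma=1$, $\Lambda^2=|\xi|$ and $N=4$. The error of $H_0+H_2$ is then of order $\xi^2$, uniformly in $\nu$.

The growth with $N$ in (\ref{eq:main}) cannot be improved, apart from the value of $C$. To see this, take $r=1$, $A_\mu=0$ and
\begin{equation}
X=-\xi\,Q_\sigma^2\,\frac{\Lambda^2x_1^2}{1+\Lambda^2x_1^2}\,,\qquad -1\le\xi\le1\,.
\end{equation}
Since $1/(1+z^2)={\rm Re}\,[1/(1+iz)]$ for real $z$, (\ref{eq:hyp}) holds for all $k$. Choose $x=0$, $Q=T$, $m^2=-Q^2$ and $\tau=\beta^2$. Then $H_n$ is proportional to $\Lambda^n$. Suppose that (\ref{eq:main}) holds with a number $c_N$ in place of $(CN)^{N/2}$. The remainder of order $N+1$ is $O(\Lambda^{N+1})$, so the limit $\Lambda\to0$ gives
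\begin{equation}
\sup_\xi|H_N|\le{\rm const}\cdot c_N\,(\tau\Lambda^2)^{N/2}H_0\,,
\end{equation}
with a constant independent of $N$. For $N=2k+2\sigma$ with $k\ge1$, $H_N$ is a polynomial in $\xi$ of degree at most $k$. Its linear coefficient has modulus
\begin{equation}
Q_\sigma^2\Lambda^{2k}\,(2k-1)!!\;H_0\int_0^\tau du_1\,G_{11}^k
=\frac{k!}{2k+1}\,(\tau\Lambda^2)^{N/2}H_0\,.
\end{equation}
Bernstein's inequality states that $|p'(0)|\le k\sup_{[-1,1]}|p|$ for a polynomial of degree at most $k$. Hence $c_N\ge{\rm const}\cdot(k-1)!/(2k+1)$, which is at least $(cN)^{N/2}$ for some $c>0$.

We next integrate over the proper time. Restoring the mass and introducing a cutoff $\tau_0$, the density of ${\rm Tr}\log(\Delta+M^2)$ is
\begin{equation}
{\cal L}(x)=-\int_{\tau_0}^\infty\frac{d\tau}\tau\,e^{-\tau M^2}\,{\rm tr}\,H(x,x;\tau)\,.
\end{equation}
Let ${\cal L}_n$ be the same integral with $H_n$ in place of $H$. Assume that there is a thermal gap, $m_T^2:=M^2+m^2>0$, and that $Q\le\gamma m_T$ for some number $\gamma$. We take $\delta=1/(2\gamma^2)$. All integrands then decay at least like $e^{-\tau m_T^2/2}$ times a power, see (\ref{eq:cauchy}).

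For $N>D$ the bound (\ref{eq:main}) can be integrated down to $\tau=0$. The integral produces $\Gamma(\frac{N-D}2)$ and $\Gamma(\frac{N-D+1}2)$, which are both at most $N^{N/2}$. Thus, uniformly in the cutoff,
\begin{equation}
\label{eq:Lbound}
\Big|{\cal L}-\sum_{n<N}{\cal L}_n\Big|
\le r\,m_T^d\,(m_T+T)\left(\frac{C'N\Lambda}{m_T}\right)^N,
\end{equation}
where $C'$ depends only on $d$ and $\gamma$.

If (\ref{eq:hyp}) holds for all $k$, which is a covariant form of analyticity in space, we may choose $N=\lfloor m_T/(eC'\Lambda)\rfloor$. Provided that this exceeds $D$,
\begin{equation}
\label{eq:Lexp}
\Big|{\cal L}-\sum_{n<N}{\cal L}_n\Big|
\le e\,r\,m_T^d\,(m_T+T)\,\exp\left(-\frac{m_T}{eC'\Lambda}\right).
\end{equation}
This covers heavy particles as well as high temperature. Consider for instance massless fermions with $\sigma=1$ and $\Lambda\ll T$, and let the phases $\theta_\alpha$ keep a fixed distance from $\pi$. By (\ref{eq:omegaL}) we can take $Q=m_T$ of order $T$. The error is then exponentially small in $T/\Lambda$, however rapidly the fields vary in time.

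\section{Summary}
\label{sec:sum}

Eq.~(\ref{eq:Hn}) gives all coefficients of the thermal heat kernel with their exact dependence on the Polyakov loop and on time. The coefficients of \cite{Leupold} follow from the lowest orders by a further expansion in $\log L$ and $\hD_0$. Expanding in $\hD_0$ alone leads to local series of the type considered in \cite{MRS1,MRS2,MGS}. Section \ref{sec:local} shows that this step cannot be uniformly accurate for time-dependent fields.

The spatial expansion, introduced formally in \cite{GRS}, obeys the bound (\ref{eq:main}). One constant serves for all orders, temperatures, gauge groups and Polyakov loops. For spatially analytic fields with a gap, the effective Lagrangian is determined with exponential accuracy.

We have not evaluated $C$ numerically. The proof uses unitary parallel transport, so a real chemical potential is not covered. Eqs.~(\ref{eq:Lbound}) and (\ref{eq:Lexp}) need a gap and therefore do not apply to massless bosonic zero modes, although (\ref{eq:main}) does. We make no statement about the continuation to real time.

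\appendix

\section{Coefficients through fourth order}
\label{app:four}

The magnetic parts of the vertices (\ref{eq:W}) are the same in both countings:
\begin{equation}
M_2=-y_jF_{ji}\partial_i\,,\quad
M_3=-\tfrac23y_ky_j(\hD_kF_{ji})\partial_i+\tfrac13y_jJ_j\,,\quad
M_4=-\{\partial_i,b_i^{(4)}\}-\tfrac14y_jy_kF_{ji}F_{ki}\,.
\end{equation}
$M_2$ is a combination of rotation generators. These commute with $\partial^2$ and annihilate $\delta(y)$, so $M_2$ gives zero as the first or last vertex. The anticommutator in $M_4$ gives zero as a single vertex, because its contractions are totally symmetric in four indices while $F_{ji}$ is antisymmetric. The rest of $M_4$ gives $\frac14\br{G_{11}}{F_{ij}F_{ij}}$.

For $\sigma=1$ we have $W_1=0$ and
\begin{eqnarray}
W_2&=&X+y_i\{P,E_i\}+M_2\,,\nonumber\\
W_3&=&y\cdot\hD X+\tfrac12y_i\{P,y\cdot\hD E_i\}+M_3\,,\\
W_4&=&\tfrac12(y\cdot\hD)^2X+\tfrac16y_i\{P,(y\cdot\hD)^2E_i\}+(y_iE_i)^2+M_4\,.\nonumber
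\end{eqnarray}
Terms with an odd total number of factors $y$ and $\partial$ vanish. The others need at most one contraction and yield (\ref{eq:sigma1}). The form of $H_0$ follows from (\ref{eq:eigen}) by Poisson summation.

For $\sigma=0$ we have $W_j=V_j+M_j$, with $V_j=(y\cdot\hD)^jK/j!$ and $M_1=0$. The vertex $W_j$ has parity $(-1)^j$ under $y\to-y$, so odd orders vanish. Pairing the $y$'s in products of the $V_j$ gives $H_2$ and the first five lines of (\ref{eq:H4}). Three products remain. With the factors $e^{-s_aK}$ suppressed, (\ref{eq:wick}) gives
\begin{eqnarray}
V_1M_3&\to&\left[-\frac23\,\frac{u_2G_{12}-u_1G_{22}}\tau+\frac13G_{12}\right]K_iJ_i
=\frac13G_{12}\,K_iJ_i\,,\nonumber\\
M_3V_1&\to&\left[-\frac23\,\frac{(\tau-u_2)G_{11}+u_1G_{12}}\tau+\frac13G_{12}\right]J_iK_i
=-\frac13G_{12}\,J_iK_i\,,\\
-V_1M_2V_1&\to&\frac{(\tau-u_3)G_{12}+u_1G_{23}}\tau\,K_iF_{ij}K_j=G_{13}\,K_iF_{ij}K_j\,.\nonumber
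\end{eqnarray}
This completes the last line of (\ref{eq:H4}).

\section{Kernel estimates for complex fields}
\label{app:kernel}

The proof of (\ref{eq:main}) uses Cauchy's inequality in the fields, so we need bounds for complex perturbations. Below, $c$ denotes positive constants depending only on $d$, while $C$ may also depend on $\delta$. Both may increase from line to line. We use two standard devices: powers of the resolvent combined with Sobolev embeddings (cf.~\cite{AMT}), and the exponential weights of Davies \cite{Davies}.

\subsection{Gaussian bound on $\mathbb R^D$}

Let ${\cal O}=-(\partial_\mu+B_\mu)(\partial_\mu+B_\mu)+V$ on $\mathbb R^D$ be defined by its quadratic form. The coefficients are measurable complex matrices of {\em size} $\kappa$, by which we mean $|B|:=(\sum_\mu\|B_\mu\|^2)^{1/2}\le\kappa$ and $\|V\|\le\kappa^2$ everywhere. We claim that $e^{-\tau{\cal O}}$ has a continuous kernel $h$, holomorphic in $(B,V)$, with
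\begin{equation}
\label{eq:gauss}
\|h(z,z';\tau)\|\le c\,\tau^{-D/2}\exp\left(c\kappa^2\tau-\frac{|z-z'|^2}{c\tau}\right).
\end{equation}

First let $\tau=1$ and let $\kappa$ be small. Choose exponents $1<p_0<\dots<p_J<\infty$, one of them equal to $2$, with $p_0<D/(D-1)$, $p_J>D$ and $1/p_j-1/p_{j+1}\le1/D$. The Sobolev embeddings give
\begin{equation}
\label{eq:sob}
\delta_{z'}\in W^{-1,p_0}\,,\qquad W^{1,p_j}\subset W^{-1,p_{j+1}}\,,\qquad W^{1,p_J}\subset C_b\,,
\end{equation}
where $C_b$ denotes the bounded continuous functions. Moreover, $\delta_{z'}$ depends continuously on $z'$ in $W^{-1,p_0}$.

Let $\Gamma$ be the positively oriented boundary of the sector $|\arg(\zeta+1)|<\pi/4$. Outside this sector $|k^2-\zeta|\ge(1+k^2)/\sqrt2$. The symbol $f(k)=(1+k^2)/(k^2-\zeta)$ therefore satisfies $|\partial^\alpha f|\le c_\alpha|k|^{-|\alpha|}$ uniformly in $\zeta$. By Mikhlin's theorem such symbols define bounded operators on $L^p$ for $1<p<\infty$. By the Marcinkiewicz-Zygmund theorem the bounds are unchanged for $\mathbb C^r$-valued functions (see \cite{Grafakos} for both). Hence $(-\partial_\mu\partial_\mu-\zeta)^{-1}$ maps $W^{-1,p}$ to $W^{1,p}$ with a bound independent of $\zeta$ and $r$.

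The perturbation ${\cal O}+\partial_\mu\partial_\mu$ maps $W^{1,p}$ to $W^{-1,p}$ with norm $O(\kappa)$. No derivative of $B$ is needed for this, which is why time derivatives are absent from (\ref{eq:hyp}). For $\kappa\le\kappa_0(d)$ the Neumann series for $({\cal O}-\zeta)^{-1}:W^{-1,p_j}\to W^{1,p_j}$ thus converges uniformly for all $j$. Now use
\begin{equation}
e^{-{\cal O}}=\frac{(-1)^JJ!}{2\pi i}\int_\Gamma d\zeta\,e^{-\zeta}\,(\zeta-{\cal O})^{-J-1}\,.
\end{equation}
By (\ref{eq:sob}), $e^{-{\cal O}}$ maps $W^{-1,p_0}$ to $L^2$ and $L^2$ to $C_b$, with norms at most $c$. These maps, as well as $e^{-{\cal O}}:L^2\to L^2$, are holomorphic in $(B,V)$.

For general $\kappa$ we rescale. If $\kappa^2s\le\kappa_0^2$, then $\|e^{-s{\cal O}}\delta_{z'}\|_2$ and $\|e^{-s{\cal O}}\|_{2\to\infty}$ are at most $cs^{-D/4}$. In addition,
\begin{equation}
\label{eq:form}
{\rm Re}\,(\psi,{\cal O}\psi)\ge\|\partial\psi\|_2^2-2\kappa\|\partial\psi\|_2\|\psi\|_2-2\kappa^2\|\psi\|_2^2
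\ge-3\kappa^2\|\psi\|_2^2\,,
\end{equation}
so $\|e^{-s{\cal O}}\|_{2\to2}\le e^{3\kappa^2s}$ for all $s$. Splitting $\tau=s+(\tau-2s)+s$ with $s=\min(\tau/2,\kappa_0^2/\kappa^2)$ gives $\|h\|\le c\tau^{-D/2}e^{c\kappa^2\tau}$. Holomorphy follows by writing $e^{-\tau{\cal O}}$ as a product of short-time factors.

Finally, let $\phi$ be a bounded real function with $|\partial\phi|\le\alpha$. The operator $e^\phi{\cal O}e^{-\phi}$ has $B_\mu$ replaced by $B_\mu-\partial_\mu\phi$, so its size is at most $\kappa+\alpha$. Apply the last bound to it, with $\phi=\alpha\min(|\cdot-z'|,|z-z'|)$ and $\alpha=|z-z'|/(4c\tau)$. This gives (\ref{eq:gauss}).

\subsection{Locality}

Let two sets of coefficients of size $\kappa$ agree for $|y|\le\rho$, and let $h$, $h'$ be their kernels. If $z$ lies on the axis $y=0$, then
\begin{equation}
\label{eq:local}
\|(h-h')(z,z';\tau)\|\le c\,\tau^{-D/2}\exp\left(c\kappa^2\tau-\frac{\rho^2+|z-z'|^2}{c\tau}\right).
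\end{equation}
To prove this, consider the doubled system with coefficients
\begin{equation}
\begin{pmatrix}B_\mu&B_\mu-B'_\mu\\0&B'_\mu\end{pmatrix},\qquad
\begin{pmatrix}V&V-V'\\0&V'\end{pmatrix}.
\end{equation}
It is the direct sum of the two systems conjugated by $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, so the upper right block of its kernel is $h-h'$. Conjugate further by ${\rm diag}(e^\phi,1)$ with $\phi=\alpha\max(\rho-|y|,0)$. The off-diagonal coefficients do not change, because $\phi$ vanishes on their support. The new system has size at most $4\kappa+\alpha$, and the upper right block of its kernel is $e^{\alpha\rho}(h-h')$. Applying (\ref{eq:gauss}) with $\alpha=\rho/(4c\tau)$ gives (\ref{eq:local}).

\subsection{Finite temperature and the gap}

Fix $\tau$ and a number $0<\varepsilon\le1/3$, to be chosen in terms of $d$ and $\delta$. Put
\begin{equation}
\kappa:=\max(\varepsilon Q,\tau^{-1/2})\,,\quad
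|w|:=\max\left(\frac{|b|}\kappa,\frac{\|v\|}{\kappa^2}\right),\quad
\Theta(\tau):=\frac{1+\sqrt\tau\,T}{\tau^{D/2}}\,,\quad
Z:=\Theta(\tau)\,e^{-\tau(m^2-\delta Q^2)}\,.
\end{equation}
For a smooth, periodic, complex $w$ with compact support in $y$, define $\Phi(w):=(x|e^{-\tau\Delta[w]}|x)$. We show that $\Phi$ is holomorphic and that, for $\sup|w|\le1$ and $\sup|w'|\le1$,
\begin{subequations}
\label{eq:Phi}
\begin{eqnarray}
\|\Phi(w)\|&\le&CZ\,,\label{eq:Phia}\\
\|\Phi(w)-\Phi(w')\|&\le&CZ\,e^{-\rho^2/C\tau}\qquad\mbox{if $w=w'$ for $|y|\le\rho$}\,.\label{eq:Phib}
\end{eqnarray}
\end{subequations}

Lift $\Delta[w]$ to $\mathbb R^D$ and conjugate it by the unitary matrix $U(t,x_0)$. This turns $\nabla_\mu$ into $\partial_\mu$ and gives an operator of size at most $\kappa+Q$. The Polyakov loop has now disappeared from all norms. The thermal kernel is the sum over the images $t\to t+l\beta$, weighted with signs and unitary matrices. By (\ref{eq:gauss}) this sum converges uniformly, so $\Phi$ is holomorphic. Summing (\ref{eq:local}) over the images gives
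\begin{equation}
\label{eq:nogap}
\|\Phi(w)-\Phi(w')\|\le c\,\Theta(\tau)\,e^{cQ^2\tau-\rho^2/c\tau}\,.
\end{equation}

Likewise, the thermal kernel at time $s$ is bounded by $c\,\Theta(s)e^{c(\kappa+Q)^2s}$. Its $L^1$ norm in either argument is at most $c\,e^{c(\kappa+Q)^2s}$. Its squared $L^2$ norm is bounded by the product of the two.

To include the gap we repeat (\ref{eq:form}) at finite temperature, using $\Delta_0\ge m^2$ and $\|\bar X\|,|m^2|\le Q^2$. For $\|\psi\|_2=1$,
\begin{equation}
\label{eq:formgap}
{\rm Re}\,(\psi,\Delta[w]\psi)\ge(1-\varepsilon)(\psi,\Delta_0\psi)-\varepsilon Q^2-\frac{3\kappa^2}\varepsilon
\ge m^2-5\varepsilon Q^2-\frac3{\varepsilon\tau}\,.
\end{equation}
Split $\tau=\varepsilon\tau+(1-2\varepsilon)\tau+\varepsilon\tau$. Use the $L^2$ kernel bounds for the outer factors and (\ref{eq:formgap}) for the middle one. With a constant $C_\varepsilon$ depending on $d$ and $\varepsilon$, the result is
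\begin{equation}
\label{eq:withgap}
\|\Phi(w)\|\le C_\varepsilon\,\Theta(\tau)\,e^{-\tau(m^2-c\varepsilon Q^2)}\,.
\end{equation}
The difference $\Phi(w)-\Phi(w')$ is bounded both by (\ref{eq:nogap}) and by twice (\ref{eq:withgap}). The geometric mean with weights $\varepsilon$ and $1-\varepsilon$ is at most
\begin{equation}
C_\varepsilon\,\Theta(\tau)\,e^{-\tau(m^2-c\varepsilon Q^2)}\,e^{-\varepsilon\rho^2/c\tau}\,.
\end{equation}
Choosing $\varepsilon$ with $c\varepsilon\le\delta$ proves (\ref{eq:Phi}).

\subsection{The physical kernel}

The physical perturbation $w^1$, i.e.~(\ref{eq:family}) at $\lambda=1$, may grow with $y$. Let $\chi(y)$ be a smooth function of compact support with $0\le\chi\le1$, $\chi=1$ for $|y|\le\rho$, and $\sup|\chi w^1|\le1$. Then
\begin{equation}
\label{eq:phys}
\|H(x,x;\tau)\|\le CZ\,,\qquad \|H(x,x;\tau)-\Phi(\chi w^1)\|\le CZ\,e^{-\rho^2/C\tau}\,.
\end{equation}
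The first inequality holds without reference to $\chi$.

Both $\Delta$ and $\Delta[\chi w^1]$ have smooth unitary connections and hermitian potentials of norm at most $Q^2$. For such operators the covariant Feynman-Kac formula \cite{Guneysu} expresses the kernel at time $s$ as the free periodic kernel times an average over Brownian bridges. The averaged matrix depends only on the fields along the path, and its norm is at most $e^{Q^2s}$. This supplies the kernel bounds needed for the splitting of $\tau$ used above. Together with $\Delta\ge m^2$ it gives (\ref{eq:withgap}) for $H$.

The two averaged matrices coincide unless the path leaves $|y|<\rho$. The spatial bridge is independent of the temporal one. By the reflection principle its exit probability is at most $2d\,e^{-\rho^2/d\tau}$. Hence (\ref{eq:nogap}) holds for $H-\Phi(\chi w^1)$, and the same geometric mean gives (\ref{eq:phys}).

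\section{Proof of equation (\ref{eq:main})}
\label{app:proof}

\subsection{Taylor expansion of the fields}

Define
\begin{equation}
\tilde w^\lambda:=\sum_{j=1}^{N-1}\lambda^jw^{(j)}\,,\qquad R:=w^1-\tilde w^1\,.
\end{equation}
We apply Taylor's formula in $\lambda$ to (\ref{eq:family}) and use (\ref{eq:radial}) and (\ref{eq:hyp}). The nonvanishing coefficients obey
\begin{equation}
\|b_i^{(j)}\|\le c\,\Lambda(\Lambda|y|)^{j-1}\,,\qquad
\|b_0^{(j)}\|\le c\,Q_\sigma(\Lambda|y|)^{j-\sigma}\,,\qquad
\|v^{(j)}\|\le Q_\sigma^2(\Lambda|y|)^{j-2\sigma}\,.
\end{equation}
The components of $R$ obey the same bounds with $j=N$. Since $\Lambda/\kappa\le\Lambda\sqrt\tau$ and $Q/\kappa\le1/\varepsilon$, there is a constant $C_1(d,\delta)$ such that, in both countings,
\begin{equation}
\label{eq:taylor}
|w^{(j)}|\le\left[C_1\Lambda(|y|+\sqrt\tau)\right]^j\,,\qquad
|R|\le\left[C_1\Lambda(|y|+\sqrt\tau)\right]^N\,.
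\end{equation}

\subsection{Decomposition into shells}

Take a smooth $\chi$ with $0\le\chi\le1$, equal to one for $|y|\le1/2$ and to zero for $|y|\ge1$. For $k\ge0$ put $\rho_k:=2^k\sqrt\tau$ and $\chi_k(y):=\chi(y/\rho_k)$. Define
\begin{equation}
\Psi_0(w):=\Phi(\chi_0w)\,,\qquad \Psi_k(w):=\Phi(\chi_kw)-\Phi(\chi_{k-1}w)\quad(k\ge1)\,.
\end{equation}
Let $|w|_k$ be the supremum of $|w|$ over all $t$ and $|y|\le\rho_k$. The two arguments in $\Psi_k$ agree for $|y|\le\rho_k/4$. By (\ref{eq:Phi}), therefore,
\begin{equation}
\label{eq:Zk}
\|\Psi_k(w)\|\le Z_k:=CZ\,e^{-4^k/C}\qquad\mbox{if }|w|_k\le1\,.
\end{equation}
We take $C$ so large that $Z_k$ also dominates the second bound in (\ref{eq:phys}) at $\rho=\rho_k/4$, and $Z_0$ dominates the first.

With $\vartheta_k:=2C_1\Lambda\rho_k$, eq.~(\ref{eq:taylor}) gives $|w^{(j)}|_k\le\vartheta_k^j$ and $|R|_k\le\vartheta_k^N$. Thus $|\tilde w^\lambda|_k\le1$ on the complex disk $|\lambda|\le1/(2\vartheta_k)$. Cauchy's inequality yields
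\begin{equation}
\label{eq:cauchy}
\Psi_k(\tilde w^\lambda)=\sum_{n\ge0}\lambda^nH_{n,k}\,,\qquad \|H_{n,k}\|\le Z_k\,(2\vartheta_k)^n\,.
\end{equation}

\subsection{Identification of the coefficients}

We show that
\begin{equation}
\label{eq:ident}
\sum_{k\ge0}H_{n,k}=H_n\qquad\mbox{for }n<N\,.
\end{equation}
The partial sum up to $k$ is the $n$th Taylor coefficient of $\Phi(\chi_k\tilde w^\lambda)$. The corresponding perturbation of $\Delta_0$ is a first-order operator with smooth, compactly supported coefficients. Its product with $e^{-s\Delta_0}$ has norm $O(s^{-1/2})$ on $L^2$, so the Dyson series converges. The partial sum is therefore given by the Dyson integrals which define $H_n$, with $w^{(j)}$ replaced by $\chi_kw^{(j)}$.

To remove the cutoff, let ${\cal H}^{a,l}$ be the $L^2$ Sobolev space of order $a$ on the cylinder with weight $(1+y^2)^{l/2}$. The delta function at $x$ lies in ${\cal H}^{-D,l}$ for every $l$. The coefficients of $W_j$ are polynomials in $y$ of degree less than $N$. Hence the cut-off vertices converge to $W_j$ in norm as maps ${\cal H}^{a,l}\to{\cal H}^{a-1,l-N}$. The operators $e^{-s\Delta_0}$ are bounded on each ${\cal H}^{a,l}$, uniformly for $s\le\tau$. In every Dyson integrand at least one $s_a$ is $\tau/N$ or larger, and that factor gains arbitrarily many derivatives. The integrands thus converge uniformly in $u$. This proves (\ref{eq:ident}) and also shows that the integrals (\ref{eq:Hn}) exist. Time derivatives of the fields are used here only to identify a limit, and they enter none of the constants.

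\subsection{Summation of the shells}

Let $k_*$ be the first index with $\vartheta_k>1/4$.

For $k<k_*$ both $|\tilde w^1|_k$ and $|w^1|_k$ are at most $1/3$. The holomorphic function $\zeta\mapsto\Psi_k(\tilde w^1+\zeta R)$ is then bounded by $Z_k$ for $|\zeta|\le\frac23\vartheta_k^{-N}$. The Schwarz lemma gives $\|\Psi_k(w^1)-\Psi_k(\tilde w^1)\|\le3Z_k\vartheta_k^N$. The terms $n\ge N$ of (\ref{eq:cauchy}) add up to at most $2Z_k(2\vartheta_k)^N$ at $\lambda=1$. Since $N\ge2$,
\begin{equation}
\label{eq:inner}
\Big\|\Psi_k(w^1)-\sum_{n<N}H_{n,k}\Big\|\le Z_k(4\vartheta_k)^N\qquad(k<k_*)\,.
\end{equation}

For $k\ge k_*$ we have $4\vartheta_k>1$, and (\ref{eq:cauchy}) gives
\begin{equation}
\label{eq:outer}
\sum_{n<N}\|H_{n,k}\|\le Z_k\sum_{n<N}2^{-n}(4\vartheta_k)^n\le2Z_k(4\vartheta_k)^N\qquad(k\ge k_*)\,.
\end{equation}

The sum of $\Psi_k(w^1)$ over $k<k_*$ equals $\Phi(\chi_{k_*-1}w^1)$, or zero if $k_*=0$. In either case (\ref{eq:phys}) implies
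\begin{equation}
\label{eq:far}
\Big\|H(x,x;\tau)-\sum_{k<k_*}\Psi_k(w^1)\Big\|\le Z_{k_*}\le Z_{k_*}(4\vartheta_{k_*})^N\,.
\end{equation}

Adding (\ref{eq:inner}), (\ref{eq:outer}) and (\ref{eq:far}), and using (\ref{eq:ident}), we arrive at
\begin{equation}
\Big\|H(x,x;\tau)-\sum_{n<N}H_n\Big\|\le3\sum_{k\ge0}Z_k(4\vartheta_k)^N
=3CZ\,(8C_1\Lambda\sqrt\tau)^N\sum_{k\ge0}2^{kN}e^{-4^k/C}\,.
\end{equation}
For $u>0$ one has $u^{N/2}e^{-u/2C}\le(CN/e)^{N/2}$. With $u=4^k$, the last sum is therefore at most $(CN/e)^{N/2}\sum_ke^{-4^k/2C}$. Absorbing all constants into $C$ gives (\ref{eq:main}).

\begin{thebibliography}{99}

\bibitem{Schwinger} J.~Schwinger, Phys.\ Rev.\ {\bf 82}, 664 (1951).

\bibitem{Vassilevich} D.~V.~Vassilevich, Phys.\ Rept.\ {\bf 388}, 279 (2003).

\bibitem{Leupold} S.~Leupold, {\em Gauge covariant heat kernel expansion at finite temperature}, hep-th/0302142.

\bibitem{MRS1} E.~Meg\'\i as, E.~Ruiz Arriola and L.~L.~Salcedo, Phys.\ Lett.\ B {\bf 563}, 173 (2003), hep-th/0212237.

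\bibitem{MRS2} E.~Meg\'\i as, E.~Ruiz Arriola and L.~L.~Salcedo, Phys.\ Rev.\ D {\bf 69}, 116003 (2004), hep-ph/0312133.

\bibitem{MGS} F.~J.~Moral-G\'amez and L.~L.~Salcedo, Phys.\ Rev.\ D {\bf 85}, 045019 (2012), arXiv:1110.6300.

\bibitem{DO} D.~Diakonov and M.~Oswald, hep-ph/0303129 and hep-ph/0312126.

\bibitem{CM} J.~Chakrabortty and S.~Mohanty, arXiv:2411.14146.

\bibitem{matching} J.~Fuentes-Mart\'\i n, J.~L\'opez Miras and A.~Moreno-S\'anchez, arXiv:2604.21972; F.~Bernardo, R.~G.~Reinle and P.~Schicho, arXiv:2605.15176.

\bibitem{GRS} C.~Garc\'\i a-Recio and L.~L.~Salcedo, Phys.\ Rev.\ D {\bf 63}, 045016 (2001), hep-th/0007183.

\bibitem{BHK} A.~O.~Barvinsky, F.~Hasanov and N.~Kolganov, arXiv:2605.12447.

\bibitem{HK} F.~Hasanov and N.~Kolganov, arXiv:2610.14345.

\bibitem{Harge} T.~Harg\'e, arXiv:1302.0604.

\bibitem{LLT} S.~Li, Y.~Li and X.~Tang, arXiv:2606.21909.

\bibitem{BP} C.~B\"ar and F.~Pf\"affle, arXiv:0805.0704.

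\bibitem{BC} J.-M.~Bismut and J.~Cheeger, J.\ Amer.\ Math.\ Soc.\ {\bf 2}, 33 (1989).

\bibitem{LT} J.~Lampart and S.~Teufel, arXiv:1402.0382.

\bibitem{FHSS} D.~Fliegner, P.~Haberl, M.~G.~Schmidt and C.~Schubert, Annals Phys.\ {\bf 264}, 51 (1998).

\bibitem{Salcedo} L.~L.~Salcedo, Eur.\ Phys.\ J.\ C {\bf 37}, 511 (2004), hep-th/0409140.

\bibitem{Actor} A.~Actor, K.~D.~Rothe and F.~G.~Scholtz, J.\ Phys.\ A {\bf 32}, 7463 (1999). We use the formula as quoted in \cite{Leupold}.

\bibitem{AMT} P.~Auscher, A.~McIntosh and P.~Tchamitchian, J.\ Funct.\ Anal.\ {\bf 152}, 22 (1998).

\bibitem{Davies} E.~B.~Davies, {\em Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).

\bibitem{Grafakos} L.~Grafakos, {\em Classical Fourier Analysis}, 3rd ed.\ (Springer, 2014).

\bibitem{Guneysu} B.~G\"uneysu, J.\ Geom.\ Phys.\ {\bf 60}, 1997 (2010).

\end{thebibliography}

\end{document}
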